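# Uniform twisted homological stability from a filtered bar complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller, Patzt, Petersen and Randal-Williams proved a theorem that transfers twisted homological stability from a family of groups to a family mapping onto it. They deduced stable ranges, uniform in the representation, for four families. We prove their theorem in under a page by filtering a bar complex, and then give short proofs of all four applications. We use no $E_2$-cells, Littlewood complexes or congruence subgroups. For braid groups we also avoid Borel's theorem, and the uniform slope rises from $1/34$ to $1/8$.

## 1. Introduction

### 1.1. The main theorem and its four instances

The main theorem of [MPPRW] concerns compatible surjections $\Gamma_n\to Q_n$. It derives a stable range for the groups $\Gamma_n$ from stable ranges for the groups $Q_n$ with shifted coefficients. We restate it as Theorem 2.1 and prove it with the same hypotheses and conclusion.

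Most of the work in [MPPRW] lies in four applications, so we reprove those too, and we state them first. Their coefficients are spaces of traceless tensors in characteristic zero, recalled in §4.1. We write $l(\lambda)$ for the length of a partition and $\lambda'$ for its conjugate.

**1.1.1. Mapping class groups.** Here the quotient is $\mathrm{Sp}_{2g}(\mathbb Z)$.

**Theorem 1.1.** *If $d<\frac12(g-\frac12 l(\lambda))$, then*
$$H_d(\mathrm{Mod}_g^1,\mathrm{Mod}_{g-1}^1;V_\lambda(2g),V_\lambda(2g-2))=0.$$

This is the range of [MPPRW, Theorem 1.1].

**1.1.2. Automorphisms of free groups.** Here the quotient is $\mathrm{GL}_n(\mathbb Z)$. Put
$$\kappa(\lambda,\mu)=\max\bigl(\min(l(\lambda),l(\mu)),\ 1+\lambda_2',\ 1+\mu_2'\bigr).$$

**Theorem 1.2.** *If $d<\frac12(n-\kappa(\lambda,\mu))$, then*
$$H_d(\mathrm{Aut}(F_n),\mathrm{Aut}(F_{n-1});W_{\lambda\mu}(n),W_{\lambda\mu}(n-1))=0.$$

The offset in [MPPRW, Theorem 1.2] has the mean of the two lengths in place of their minimum, so our range contains theirs.

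**1.1.3. Handlebody groups.** The quotient is again the general linear group, and the same comparison applies to [MPPRW, Theorem 1.3].

**Theorem 1.3.** *If $d<\frac13(g-\kappa(\lambda,\mu))$, then*
$$H_d(\mathrm{HMod}_g^1,\mathrm{HMod}_{g-1}^1;W_{\lambda\mu}(g),W_{\lambda\mu}(g-1))=0.$$

**1.1.4. Braid groups.** The braid group $\beta_n$ acts on $V_\lambda(n-1)$ through the integral Burau representation.

**Theorem 1.4.** *If $d<\frac14(n-1-l(\lambda))$, then*
$$H_d(\beta_n,\beta_{n-1};V_\lambda(n-1),V_\lambda(n-2))=0.$$

The range of [MPPRW, Theorem 1.4] is $d<\frac1{17}(n-\max(2,l(\lambda)))$. It lies inside ours except when $d=0$ and $n=l(\lambda)+1\ge3$. In that case both coefficient modules are zero, since $V_\lambda(n-1)=0$ for $n<2l(\lambda)$ [We, Pr].

### 1.2. Moments of $L$-functions

By Theorem 1.4 and the vanishing just quoted, the map $H_d(\beta_n;V_\lambda(n-1))\to H_d(\beta_{n+1};V_\lambda(n))$ is bijective for every $\lambda$ when $d\le(n-10)/8$. This bound can replace the bound $(n-35)/34$ of [MPPRW] as the input to the moment asymptotics of [BDPW, Theorem 11.3.19].

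### 1.3. What is simpler

The general theorem becomes an induction on one inequality between connectivities of explicit chain complexes (Lemma 2.2). It needs no model structures, Hurewicz theorem or CW approximation. The applications are shortened in three ways.

1. One spectral sequence for Tor replaces the theory of $E_2$-cells of [GKRW].
2. We describe each coefficient module only as a kernel, which suffices to compute its coinvariants. This replaces the Littlewood complexes and the analysis of their shifts.
3. Lemma 2.2 also allows us to compare braid group homology directly with coinvariants. The complex to be proved acyclic then consists of polynomial functions, and on leading terms it is a cone. This replaces the connectivity theorem for congruence subgroups in [MPPRW, §3]. It also removes the description of the Burau image and kernel, and the theorems of Borel and Kostant, from the braid case.

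No result of [MPPRW] is used in our proofs. For the applications we quote classical invariant theory, the facts listed in §4.2, and Borel's theorem. The original proof relies on these inputs or close variants of them.

### 1.4. Relation to earlier work

The only earlier proof of Theorem 2.1 known to us is that of [MPPRW]. The idea of resolving the constant module over the chains of the kernels is theirs. Weight filtrations of bar constructions are standard. They are used to compare connectivity hypotheses in [RW2] and [MPPRW, §2.2], and bar complexes are applied to stability in [He] and [RW1].

The argument of §2.3 is modelled on the regularity estimates of [EVW] and [Pa], and its first step is a case of [RW2, Proposition 7.1]. Semisimplicity is used to bound stable ranges in [MW]. The regular sequence in Lemma 3.3 is known from [SSW].

Deriving stability for braid groups from degree zero goes back to [EVW]. In the recent forms of this idea in [ES] and [Ma], the slope depends on the point at which $H_0$ vanishes or stabilises. In Theorem 1.4 that point affects only the offset. Finally, Gaifullin [Ga] has proved uniform representation stability for Torelli groups, which gives a different route to a uniform range for mapping class groups.

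## 2. The general theorem

### 2.1. Formulation

Fix a field $k$. All complexes lie in nonnegative degrees. Let $c(X)$ be the least $j$ with $H_j(X)\ne0$, or $\infty$ if $X$ is acyclic. We write $X\otimes_GY$ for the coinvariants of $X\otimes_kY$ under a group $G$. If $X$ consists of free $kG$-modules, it is homotopy equivalent to a complex of projectives in degrees $\ge c(X)$, so
$$c(X\otimes_GY)\ge c(X)+c(Y).\tag{2.1}$$

Let $\mathsf G\to\mathsf Q$ be a morphism of braided strict monoidal groupoids that is the identity on their common monoid of objects $\mathbb N$. Write $\Gamma_n$ and $Q_n$ for the automorphism groups. As in [MPPRW], assume that $\Gamma_0$ is trivial, that $\Gamma_n\to Q_n$ is onto with kernel $K_n$, and that the maps $\Gamma_a\times\Gamma_b\to\Gamma_{a+b}$ and $Q_a\times Q_b\to Q_{a+b}$ are injective.

A *sequence* over $\mathsf Q$ consists of a complex $X(n)$ of $kQ_n$-modules in each *weight* $n\ge0$. The product
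$$(X\otimes Y)(n)=\bigoplus_{a+b=n}\mathrm{Ind}_{Q_a\times Q_b}^{Q_n}X(a)\otimes_kY(b)$$
commutes with homology. Its unit is $k$ placed in weight $0$. The same definitions apply over $\mathsf G$. The functor $X_K(n)=X(n)_{K_n}$ takes sequences over $\mathsf G$ to sequences over $\mathsf Q$, and it preserves this product by transitivity of induction.

Let $\underline k$ be the algebra equal to $k$ in every weight. Let $E_{\mathsf G}(n)$ be the normalised chain complex of $E_\bullet\Gamma_n$, the standard free resolution of $k$. The shuffle product makes $E_{\mathsf G}$ an algebra, and we define $E_{\mathsf Q}$ in the same way. Put
$$R=(E_{\mathsf G})_K.$$
Then $R(n)$ is $kQ_n$-free with homology $H_*(K_n;k)$, and there are algebra maps $R\to E_{\mathsf Q}\xrightarrow{\sim}\underline k$.

Write $B(N,R,P)=\bigoplus_sN\otimes(R_+[1])^{\otimes s}\otimes P$ for the bar complex, where $R_+$ is the part of positive weight. Set
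$$T=B(k,R,E_{\mathsf Q})\simeq B(k,R,\underline k).$$
This computes $k\otimes_R^{\mathbb L}\underline k$, so $H_j(T(m))$ is the group called $H^{\overline{\mathbf R}}_{m,j}(\underline k_{\mathsf Q})$ in [MPPRW].

A *coefficient system* is a left $\underline k$-module $V$ over $\mathsf Q$. Its shifts are $\Sigma^aV(m)=V(m+a)$, with $Q_m$ acting through $Q_m\times1$. Relative homology is that of the cone of stabilisation along $1\oplus-$. Terms of negative weight are zero.

**Theorem 2.1** ([MPPRW, Theorem 2.2]). *Let $\nu>0$, let $d,n\in\mathbb N$, and let $V$ be a coefficient system. Assume:*

**(I)** *$H_j(T(m))=0$ whenever $m\ge1$ and $j<\nu m+1$;*

**(II)** *$H_{d-b}(Q_{n-a},Q_{n-1-a};\Sigma^aV(n-a),\Sigma^aV(n-1-a))=0$ whenever $a,b\in\mathbb N$ and $b\ge\nu a$.*

*Then $H_d(\Gamma_n,\Gamma_{n-1};V(n),V(n-1))=0$.*

### 2.2. Proof of Theorem 2.1

Fix $n$ and $V$. Let $\rho:V(n-1)\to V(n)$ be the structure map, and let $\sigma\in R(1)$ be the identity vertex. For a left $R$-module $P$ and $0\le m\le n$, put
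$$C_m(P)=\operatorname{Cone}\Bigl(P(m-1)\otimes_{Q_{m-1}}V(n-1)\xrightarrow{\ \sigma\otimes\rho\ }P(m)\otimes_{Q_m}V(n)\Bigr).$$
This is a complex of $Q_{n-m}$-modules, through the second factors of $Q_m\times Q_{n-m}$ and $Q_{m-1}\times Q_{n-m}$. For $P=R$ and $P=E_{\mathsf Q}$ it computes the homology of $(\Gamma_m,\Gamma_{m-1})$ and $(Q_m,Q_{m-1})$ respectively, with coefficients in $\Sigma^{n-m}V$.

**Lemma 2.2.** *Let $P$ be any left $R$-module with $P(0)=k$, and put $T_P=B(k,R,P)$. Then*
$$c(C_m(R))\ge\min\Bigl\{c(C_m(P)),\ \min_{1\le a\le m}c\bigl(T_P(a)\otimes_{Q_a}C_{m-a}(R)\bigr)-1\Bigr\},$$
*where $Q_a$ acts on $C_{m-a}(R)$ through $Q_a\times1\subset Q_{a+n-m}$.*

*Proof.* Let $X=B(R,R,P)$. The augmentation $X\to P$ is $R$-linear. The usual contraction of the bar complex makes it an equivariant homotopy equivalence in each weight. Hence $C_m(X)\simeq C_m(P)$.

Without its differential, $X$ is $R\otimes T_P$. The differential of $X$ has one additional term, which multiplies the first bar entry into $R$ and so lowers the weight of the factor $T_P$. Therefore
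$$X_a=\bigoplus_{i\le a}R\otimes T_P(i)\tag{2.2}$$
is a filtration by $R$-submodules, split if the differential is forgotten. It has $X_0=R$ and $X_a/X_{a-1}=R\otimes T_P(a)$.

The induced filtration of $C_m(X)$ begins with $C_m(R)$ and ends at $a=m$. Frobenius reciprocity gives
$$(R\otimes T_P(a))(m)\otimes_{Q_m}V(n)\cong T_P(a)\otimes_{Q_a}\bigl(R(m-a)\otimes_{Q_{m-a}}V(n)\bigr).$$
The same holds for $(m-1,n-1)$, compatibly with $\sigma\otimes\rho$. So the $a$th graded piece is $T_P(a)\otimes_{Q_a}C_{m-a}(R)$. The long exact sequence of the pair $(C_m(X),C_m(R))$ gives the inequality. ∎

*Proof of Theorem 2.1.* Take $P=E_{\mathsf Q}$, so that $T_P=T$. Axiom (II) says that
$$c(C_m(P))>d-\nu(n-m)\qquad(0\le m\le n).$$
We prove the same bound for $C_m(R)$ by induction on $m$. Each $T(a)$ is $kQ_a$-free, being a sum of modules induced from free ones. For $1\le a\le m$, (2.1), Axiom (I) and the inductive hypothesis give
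$$c\bigl(T(a)\otimes_{Q_a}C_{m-a}(R)\bigr)-1>\nu a+d-\nu(n-m+a)=d-\nu(n-m).$$
Lemma 2.2 completes the induction, including the case $m=0$, in which there is no such $a$. At $m=n$ we obtain $c(C_n(R))>d$. ∎

### 2.3. A method for verifying Axiom (I)

In this subsection a *module* is a right $\underline k$-module concentrated in degree $0$. It is *trivial* if its stabilisation maps $\mathrm{st}:N(n)\to N(n+1)$ vanish. It is *free* if it has the form $X\otimes\underline k$ with every $X(n)$ free over the group ring. Free modules are projective. Let $\operatorname{wt}N$ be the supremum of the weights in which $N$ is nonzero.

Over $\mathsf G$, the complex
$$F=B(k,E_{\mathsf G},\underline k)\simeq B(k,E_{\mathsf G},E_{\mathsf G})\simeq k$$
is a free resolution of the module $k$, and $F_K=B(k,R,\underline k)\simeq T$. For $n\ge1$ the complex $F(n)$ is exact. Right exactness of the tensor product therefore gives
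$$c(F(n)\otimes_{\Gamma_n}U)\ge2\qquad\text{for every $k\Gamma_n$-module $U$.}\tag{2.3}$$
In particular, $c(T(n))\ge2$ for $n\ge1$.

Write $\tau_{a,b}$ for the braiding, and $s_i\in\Gamma_n$ for $\tau_{1,1}^{-1}$ in positions $i,i+1$. Define a complex $D$ of free modules by
$$D_p(n)=k[\Gamma_n/(1_p\times\Gamma_{n-p})],\qquad\partial=\sum_{i=1}^p(-1)^{i-1}d_i,\qquad d_i[\gamma]=[\gamma s_i\cdots s_{p-1}].$$
Conjugation by the half twist identifies $D(n)$ with the augmented chains of the *destabilisation complex* of [RWW, Definition 2.1], shifted up by one. We have $H_0(D)=k$. The degree $p$ part of $D\otimes_{\underline k}k$ is $k\Gamma_p$, placed in weight $p$.

**Lemma 2.3.** *The homology modules of $D$ and of $F_K$ are trivial.*

*Proof.* Define $h:D_p(n)\to D_{p+1}(n+1)$ by $h[\gamma]=[(\gamma\oplus1)s_n\cdots s_{p+1}]$. This is well defined by naturality of the braiding, since $s_n\cdots s_{p+1}=1_p\oplus\tau_{n-p,1}^{-1}$. We have $d_{p+1}h=\mathrm{st}$. We also have $d_ih=hd_i$ for $i\le p$, because distant generators commute. Thus $(-1)^ph$ is a nullhomotopy of $\mathrm{st}$.

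Next let $F'(n)=F(1+n)$, with $\Gamma_n$ acting through $1\oplus-$. This is an acyclic complex of modules. The maps $\tau_{n,1}\circ\mathrm{st}:F(n)\to F'(n)$ form a morphism of complexes of modules. Indeed, $\tau_{n+1,1}=(\tau_{n,1}\oplus1)(1_n\oplus\tau_{1,1})$, and the last factor fixes twice-stabilised elements. This morphism is nullhomotopic, since $F$ consists of projectives. The nullhomotopy descends to $K$-coinvariants, on which $\tau_{n,1}$ acts invertibly. ∎

Put $\mathrm{Tor}_s=H_s(B(k,\underline k,k))$, with a superscript indicating the groupoid. In weight $n\ge1$, this bar complex is the augmented chain complex of the *splitting complex* of [GKRW], shifted up by two. The splitting complexes therefore have no reduced homology below degree $n-2$ exactly when $\operatorname{wt}\mathrm{Tor}_s\le s$ for all $s$.

**Proposition 2.4.** *Suppose that $\operatorname{wt}H_t(D)\le2t$ and $\operatorname{wt}\mathrm{Tor}^{\mathsf Q}_s\le s$ for all $s,t$. Then Axiom (I) holds with $\nu=\frac13$. If also $K_3$ is the normal closure of $K_2$ in $\Gamma_3$, then it holds with $\nu=\frac12$.*

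*Proof.* Let $N$ be a complex of free modules whose homology modules are trivial. Filtering $B(N,\underline k,k)\simeq N\otimes_{\underline k}k$ by bar length gives a spectral sequence
$$E^2_{st}=H_t(N)\otimes\mathrm{Tor}_s\Longrightarrow H_{s+t}(N\otimes_{\underline k}k).$$
By Lemma 2.3 it applies to both $D$ and $F_K$.

*Step 1.* Take $N=D$. The abutment in degree $s$ has weight $s$. The differentials leaving $E^2_{s0}=\mathrm{Tor}_s^{\mathsf G}$ land in subquotients of $H_{r-1}(D)\otimes\mathrm{Tor}_{s-r}^{\mathsf G}$, with $r\ge2$. Induction on $s$ gives
$$\operatorname{wt}\mathrm{Tor}_s^{\mathsf G}\le\max(s,2s-2),$$
since these targets have weights at most $2(r-1)+2(s-r)$.

*Step 2.* Take $N=F_K$, so that $N\otimes_{\underline k}k=B(k,E_{\mathsf G},k)_K$. In each weight $B(k,E_{\mathsf G},k)$ is free over the group ring, and its homology is $\mathrm{Tor}^{\mathsf G}_*$. By (2.1) and Step 1, the abutment in degree $t\ge2$ has weights at most $2t-2$.

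Put $w_t=\operatorname{wt}H_t(T)$. Then $w_0=0$ and $w_1=-\infty$ by (2.3). The differentials into $E^2_{0t}=H_t(T)$ come from subquotients of $H_j(T)\otimes\mathrm{Tor}^{\mathsf Q}_{t+1-j}$, with $j<t$. Hence, for $t\ge2$,
$$w_t\le\max\Bigl\{2t-2,\ t+1,\ \max_{2\le j<t}(w_j+t+1-j)\Bigr\}.$$
Induction gives $w_t\le2t-1\le3(t-1)$, which is Axiom (I) for $\nu=\frac13$. If $H_2(T(3))=0$, then $w_2\le2$, and the same induction gives $w_t\le2(t-1)$. This is Axiom (I) for $\nu=\frac12$.

*Step 3.* We show that the last hypothesis implies $H_2(T(3))=0$. Use (2.2) with $P=E_{\mathsf Q}$, so that $X$ has homology only in degree $0$. Since $X(3)/X_2(3)=T(3)$, we have $H_2(T(3))\cong H_1(X_2(3))$. By (2.3), the $Q_3$-equivariant map
$$H_1(K_3;k)=H_1(X_0(3))\longrightarrow H_1(X_2(3))$$
is onto. It kills $\sigma H_1(K_2;k)$, because $H_1(X_2(2))=H_1(X(2))=0$. By hypothesis these classes generate $H_1(K_3;k)$ over $Q_3$. ∎

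## 3. The destabilisation complex with Burau coefficients

From now on $k$ has characteristic zero. Extending scalars does not affect the vanishing of homology, so we take $k$ algebraically closed. In this section $\Gamma_n=\beta_n$.

### 3.1. The Burau representation

Give $M_n=k^n$ the linear form $\phi(e_i)=1$ and the alternating form with $\langle e_i,e_j\rangle=1$ for $i<j$. Put $r_i=e_i-e_{i+1}$, so that $\langle r_i,x\rangle=x_i+x_{i+1}$. In the integral Burau representation, the $i$th standard generator acts by the transvection
$$x\longmapsto x+\langle r_i,x\rangle r_i.$$
This preserves both forms. Its inverse $s_i$ sends $e_i$ to $e_{i+1}$ and fixes $e_j$ for $j\ne i,i+1$.

The common orthogonal complement of the $r_i$ is spanned by $v=e_1-e_2+e_3-\cdots$. For even $n>0$ we have $\langle v,-\rangle=\phi$, so $M_n$ is symplectic. For odd $n$ the radical is $kv$, and $M_n=\ker\phi\oplus kv$.

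**Lemma 3.1.** *Suppose vectors $y_1,\dots,y_t$ in a symplectic space $Y$ satisfy $\langle y_i,y_{i+1}\rangle=1$, and $\langle y_i,y_j\rangle=0$ for $|i-j|>1$. Let $L$ be their span. Then the transvections along the $y_i$ generate a Zariski dense subgroup of the pointwise stabiliser of $L^\perp$ in $\mathrm{Sp}(Y)$.*

*Proof.* Identify $\mathfrak{sp}(Y)$ with $\mathrm{Sym}^2Y$ under the Poisson bracket. The stabiliser has Lie algebra $\mathrm{Sym}^2L$. It is connected, being an extension of a symplectic group by a unipotent group. The Lie algebra of the Zariski closure contains each $y_i^2$. For $i\le j$, the bracket $\{y_iy_j,y_{j+1}^2\}$ is a nonzero multiple of $y_iy_{j+1}$. So this Lie algebra contains $\mathrm{Sym}^2L$. ∎

The $r_i$ satisfy these relations. In particular, $\beta_{2g+1}$ is dense in $\mathrm{Sp}(Y)$ for $Y=M_{2g+1}/kv\cong\ker\phi$. Call a representation of $\beta_{2g+1}$ *algebraic* if it is a direct sum of restrictions of finite-dimensional algebraic representations of $\mathrm{Sp}(Y)$. Such representations are semisimple, and they are closed under subquotients and tensor products. The module $M_n$ is algebraic for the braid group on any odd number of consecutive strands.

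### 3.2. Varieties of tuples

Let $Y$ be symplectic of dimension $2g\ge2$. Define a closed subscheme $Z_q\subset Y^q$ by the equations $\langle u_i,u_j\rangle=1$ for $i<j$.

**Lemma 3.2.** *Let $q\le2g$, let $z\in Z_q$ be a linearly independent tuple, and let $U$ be an algebraic representation of $\mathrm{Sp}(Y)$. Evaluation at $z$ is an isomorphism*
$$(\mathcal O(Z_q)\otimes_kU)^{\mathrm{Sp}(Y)}\cong U^{\mathrm{Stab}(z)}.$$

*Proof.* By Witt's theorem, the independent tuples form one orbit. For even $q$ the Gram matrix is invertible. All tuples in $Z_q$ are then independent, so the defining equations have independent differentials and $Z_q$ is smooth.

For odd $q$, the projection $Z_q\to Z_{q-1}$ is a bundle of affine spaces of dimension $2g-q+1\ge2$. Each fibre contains exactly one dependent tuple.

In both cases $Z_q$ is smooth and the complement of the orbit has codimension at least two. Hence $\mathcal O(Z_q)=\mathcal O(\mathrm{Sp}(Y)/\mathrm{Stab}(z))$, which gives the claim. ∎

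**Lemma 3.3.** *For $q\le g+1$, the filtration by polynomial degree satisfies*
$$\operatorname{gr}\mathcal O(Z_q)=\mathcal O(Y^q)/(\langle u_i,u_j\rangle:i<j).$$

*Proof.* Isotropic subspaces of dimension $r\le\min(q,g)$ form a variety of dimension $r(2g-r)-\binom r2$. The tuples spanning such a subspace therefore have codimension
$$(q-r)(2g-r)+\binom r2=\binom q2+\tfrac12(q-r)(4g+1-q-3r)$$
in $Y^q$. This is at least $\binom q2$, since $r<q$ implies $q+3r\le4q-3\le4g+1$. So the $\binom q2$ quadrics $\langle u_i,u_j\rangle$ form a regular sequence.

All their syzygies are then generated by Koszul relations, which lift to relations among the $\langle u_i,u_j\rangle-1$. Thus the quadrics generate the ideal of leading forms. ∎

### 3.3. The connectivity argument

**Proposition 3.4.** *Let $a\ge1$, and let $2g+1$ be the odd member of $\{a,a+1\}$. Let $U$ be an algebraic representation of $\beta_{2g+1}$, with $\beta_a$ acting through the first $a$ strands. Then*
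$$c(D(a)\otimes_{\beta_a}U)\ge a/2.$$

*Proof.* For $a=1$ the complex is acyclic. So let $g\ge1$, and assume without loss of generality that $U$ is finite-dimensional. Work in $Y=M_{2g+1}/kv$, where any $2g$ of the $e_i$ are independent.

For $0\le p\le\lceil a/2\rceil$, send a coset $[\gamma]\in\beta_a/(1_p\times\beta_{a-p})$ to
$$\begin{cases}(\gamma e_1,\dots,\gamma e_p)\in Z_p&\text{if }a=2g+1,\\ (\gamma e_1,\dots,\gamma e_p,e_{2g+1})\in Z_{p+1}&\text{if }a=2g.\end{cases}$$
The length $q(p)$ of this tuple is at most $g+1\le2g$. Since $s_ie_i=e_{i+1}$, the face $d_i$ corresponds to deleting the $i$th entry.

The tuple attached to $\gamma=1$ is orthogonal to $r_{p+1},\dots,r_{a-1}$. By a dimension count it spans their orthogonal complement. Lemma 3.1 shows that $1_p\times\beta_{a-p}$ is dense in its stabiliser. Lemma 3.2 therefore identifies the dual of $D(a)\otimes_{\beta_a}U$, in degrees $p\le\lceil a/2\rceil$, with
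$$\bigl(\mathcal O(Z_{q(p)})\otimes_kU^*\bigr)^{\mathrm{Sp}(Y)},\qquad\delta f=\sum_{i=1}^{p+1}(-1)^{i-1}f(\dots,\widehat{u_i},\dots).$$

Taking $\mathrm{Sp}(Y)$-invariants is exact. It thus suffices to prove that $\mathcal O(Z_{q(\bullet)})$ is exact in degrees $p<\lceil a/2\rceil$, and this may be checked on the associated graded complex. By Lemma 3.3, the equations there are $\langle u_i,u_j\rangle=0$. Inserting a zero vector preserves these equations. So
$$(hf)(u_1,u_2,\dots)=f(0,u_1,u_2,\dots)$$
is well defined, and it satisfies $h\delta+\delta h=\mathrm{id}$. ∎

## 4. Verifying the hypotheses

### 4.1. The coefficients and their coinvariants

Regard a Schur functor $S^\lambda M$ as a summand of $M^{\otimes|\lambda|}$. The coefficient systems of [MPPRW] are the following. To each we attach an offset $\kappa$.

- **(Sp)** Let $M_n=k^{2n}$ be the standard symplectic space. Then $V(n)=V_\lambda(2n)$ is the joint kernel on $S^\lambda M_n$ of all contractions with the form. Put $\kappa=\frac12l(\lambda)$.
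- **(GL)** Let $M_n=k^n$. Then $V(n)=W_{\lambda\mu}(n)$ is the joint kernel on $S^\lambda M_n\otimes S^\mu M_n^*$ of all contractions of a vector with a covector. Put $\kappa=\kappa(\lambda,\mu)$.
- **(Br)** Let $M_n$ be the Burau representation. Then $V(n)=V_\lambda(n-1)$ consists of the traceless tensors in $S^\lambda(\ker\phi)$. Equivalently, it is the joint kernel on $S^\lambda M_n$ of all contractions with $\phi$ and with $\langle-,-\rangle$. Put $\kappa=l(\lambda)$.

The structure maps come from including the last basis vectors and their duals.

We use the fundamental theorems of invariant theory [We] in the following form. For $t\le2g+1$ vectors in a symplectic space of dimension $2g$, the invariant ring is the polynomial ring on their pairings $\langle x_i,x_j\rangle$, $i<j$.

**Lemma 4.1.** *Suppose $\kappa<m\le n$, and in case (Br) suppose also $m<n$. Then $V(n-1)_{\Gamma_{m-1}}\to V(n)_{\Gamma_m}$ is an isomorphism.*

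*Proof.* In cases (Sp) and (Br), Pieri's rule shows that the contractions land in sums of Schur functors indexed by subdiagrams of $\lambda$. This gives exact sequences, compatible with stabilisation,
$$0\to V(n)\to S^\lambda M_n\to\bigoplus S^\alpha M_n,\qquad\alpha\subseteq\lambda.$$
In case (GL) the same holds with terms $S^\alpha M_n\otimes S^\gamma M_n^*$, where $\alpha\subseteq\lambda$ and $\gamma\subseteq\mu$.

These sequences remain exact on taking the coinvariants in question. In cases (Sp) and (GL), the groups have reductive Zariski closure. In case (Br), the assumption $m<n$ places $\beta_m$ in a braid subgroup of $\beta_n$ on an odd number of strands, over which the modules are semisimple. The same applies to $\beta_{m-1}\subset\beta_{n-1}$.

It thus suffices to treat the Schur functors themselves. Write $M_n=M_m\oplus N$ and $M_{n-1}=M_{m-1}\oplus N$, with trivial action on $N$. Expanding Schur functors of direct sums reduces us to the Schur functors of $M_{m-1}\to M_m$, again indexed by subdiagrams.

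Put $l=l(\lambda)$. In cases (Sp) and (Br), Cauchy's formula and duality reduce the claim to showing that restriction
$$\mathcal O(M_m^l)^{\Gamma_m}\longrightarrow\mathcal O(M_{m-1}^l)^{\Gamma_{m-1}}$$
is bijective. Let $j\in\{m-1,m\}$.

*Case (Sp).* Since $l\le2j+1$, both rings are polynomial on the pairings.

*Case (Br).* Here $l\le j$. We claim that both rings are polynomial on the pairings and the $\phi(x_i)$. This is clear for $j=0$. For odd $j$, apply the fundamental theorems to the first summand of $M_j=\ker\phi\oplus kv$. For even $j>0$, the group $\beta_j$ is dense in the stabiliser of $v$ by Lemma 3.1. Lemma 3.2 with $q=1$ identifies its invariants with the symplectic invariants of $l+1\le j+1$ vectors, one of which is evaluated at $v$. The claim follows because $\langle v,-\rangle=\phi$.

*Case (GL).* The Zariski closure of $\mathrm{GL}_j(\mathbb Z)$ is $\{\det=\pm1\}$. So the coinvariants of $S^\alpha M_j\otimes S^\gamma M_j^*$ vanish unless
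$$0\ne S^\alpha M_j\cong S^\gamma M_j\otimes{\det}^{2i}\quad\text{for some }i\in\mathbb Z.$$
If $i\ne0$, then $\lambda_j\ge2$ or $\mu_j\ge2$, contradicting $j\ge\kappa$. Hence $\alpha=\gamma$. In that case $l(\alpha)\le\kappa\le j$, and the evaluation pairing identifies the coinvariants with $k$, compatibly with stabilisation. ∎

### 4.2. The groupoids

We quote the following results. The braided structures are described in [RWW, §5].

1. For $\mathrm{Mod}_n^1$, $\mathrm{Aut}(F_n)$ and $\mathrm{HMod}_n^1$, the destabilisation complex is $\frac{n-3}2$-connected. This rests on work of Hatcher–Vogtmann and Hatcher–Wahl; see [RWW, §§5.2, 5.6, 5.7]. It gives $\operatorname{wt}H_t(D)\le2t$.
2. For $\mathrm{GL}_n(\mathbb Z)$ and $\mathrm{Sp}_{2n}(\mathbb Z)$, the splitting complex is $(n-3)$-connected [Ch, LvdK].
3. The Torelli subgroup of $\mathrm{Mod}_3^1$ is normally generated by a genus one bounding pair map [Jo]. The kernel of $\mathrm{Aut}(F_3)\to\mathrm{GL}_3(\mathbb Z)$ is normally generated by the automorphism conjugating one basis element by another [Mag]. Both elements can be chosen in $K_2$.
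4. For $\beta_n$ with $n\ge1$, the destabilisation complex is contractible. This is due to Damiolini; see [HV, Proposition 3.2].

By (1)–(3) and Proposition 2.4, Axiom (I) holds with $\nu=\frac12$ for mapping class groups and automorphism groups of free groups. It holds with $\nu=\frac13$ for handlebody groups.

### 4.3. The symplectic and general linear cases

We use Borel's theorem [Bo], with the range established in [LS] and [BS, Theorem C].

**Theorem 4.2.** *Let $\Lambda_r$ be $\mathrm{Sp}_{2r}(\mathbb Z)$ or $\mathrm{SL}_{r+1}(\mathbb Z)$, and let $j<r$. Then $H_j(\Lambda_r;U)=0$ for every nontrivial irreducible algebraic representation $U$, and $H_j(\Lambda_r;k)\to H_j(\Lambda_{r+1};k)$ is bijective.*

*Proof of Theorems 1.1–1.3.* Put $r=m$ if $Q_m=\mathrm{Sp}_{2m}(\mathbb Z)$, and $r=m-1$ if $Q_m=\mathrm{GL}_m(\mathbb Z)$. For $j<r$ and algebraic $U$, we claim that the natural maps give isomorphisms
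$$H_j(Q_m;U)\cong H_j(Q_m;k)\otimes_kU_{Q_m},\qquad H_j(Q_m;k)\cong H_j(Q_{m+1};k).\tag{4.1}$$
For symplectic groups this is Theorem 4.2. For general linear groups it follows by transfer, once we know that $H_j(Q_m;\det)=0$. For odd $m$ this group vanishes because the central element $-1$ acts on $\det$ by $-1$. For even $m$ it injects into $H_j(Q_{m+1};\det)=0$, since this map is a summand of the stabilisation map for $\mathrm{SL}_m(\mathbb Z)$.

Now let $\kappa<m\le n$. By Lemma 4.1 and (4.1), the map
$$H_j(Q_{m-1};V(n-1))\longrightarrow H_j(Q_m;V(n))$$
is bijective for $j=0$ and for $j<r-1$. These cases include every $j<r/2$, so $c(C_m(E_{\mathsf Q}))\ge r/2$. As $\kappa\ge1$ in case (GL), we obtain
$$c(C_m(E_{\mathsf Q}))\ge\nu(m-\kappa).$$
This inequality is automatic for $m\le\kappa$. Axiom (II) therefore holds whenever $d<\nu(n-\kappa)$, and Theorem 2.1 applies. ∎

### 4.4. The braid group case

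*Proof of Theorem 1.4.* We may assume $n\ge2$. Put $l=l(\lambda)$. Take $\mathsf Q=\mathsf G$ to be the braid groupoid, so that $R=E_{\mathsf G}$. By §4.2(4), $D$ is a free resolution of the module $k$, and so it is homotopy equivalent to $F$.

First apply Lemma 2.2 with $P=\underline k$, for which $T_P=F$. We prove by induction on $m$ that
$$c(C_m(R))\ge\tfrac14(m-l)\qquad(0\le m<n).\tag{4.2}$$
The complex $C_m(\underline k)$ satisfies this bound, since it is acyclic for $l<m<n$ by Lemma 4.1.

Let $1\le a\le m$, and let $2g+1\in\{a,a+1\}$. Because $m<n$, at least $a+1$ strands act on $C_{m-a}(R)$, so the action of $\beta_a$ extends to $\beta_{2g+1}$. The terms of this complex are sums of copies of $V(n)$ and $V(n-1)$, and hence are algebraic. By semisimplicity, the complex is equivariantly homotopy equivalent to its homology. Proposition 3.4 and (2.3) now give
$$c\bigl(F(a)\otimes_{\beta_a}C_{m-a}(R)\bigr)\ge\max\bigl(2,\tfrac a2\bigr)+c(C_{m-a}(R))\ge1+\tfrac a4+\tfrac14(m-a-l).$$
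Lemma 2.2 yields (4.2).

To reach $m=n$, apply Lemma 2.2 with $P=k$. Then $C_n(P)=0$ and
$$T_P=F\otimes_{\underline k}k\simeq D\otimes_{\underline k}k.$$
So $T_P(a)$ is equivariantly homotopy equivalent to $k\beta_a$ placed in degree $a$. By (4.2),
$$c(C_n(R))\ge\min_{1\le a\le n}\Bigl(a-1+\tfrac14(n-a-l)\Bigr)=\tfrac14(n-1-l).\qquad∎$$
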